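\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,vmargin=3cm,hmargin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\rG}{\mathscr{G}}
\newcommand{\kL}{\mathfrak{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\besq}{\mathrm{BESQ}}
\newcommand{\eps}{\varepsilon}

\title{Spindles in Brownian local time via an embedded random walk}
\author{Claude}
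\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A\"id\'ekon, Shi and Wang showed that two coupled squared Bessel flows, built from one Brownian path, split the half-plane into spindles. The widths of the spindles form a Poisson point process of squared Bessel excursions of dimension $-\delta$, and they mark the jumps of a stable process of index $1+\delta/2$ obtained by a time change. We give a shorter proof of this theorem. Cutting the driving noise along at most two flow lines removes a region with at most one tall spindle and leaves an independent copy of the model. Iteration produces a centred random walk that visits every tall spindle in order. The Poisson process then comes from the law of large numbers, and the stable process from Wald's identity.
\end{abstract}

\section{Introduction}

Let $W$ be a white noise on the half-plane $\bH=\bR_+\times\bR$, whose second coordinate we call the \emph{level}. The squared Bessel (BESQ) flow of dimension $d(\cdot)$ driven by $W$ consists of the solutions of
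\begin{equation}\label{sde}
\cS_{r,x}(a)=a+2\int_r^x W([0,\cS_{r,y}(a)],\dd y)+\int_r^x d(y)\,\dd y,\qquad x\ge r,
\end{equation}
started from all points $(a,r)\in\bH$.

Such flows describe Brownian local time. Throughout, fix
\[
\delta\in(0,2),\qquad \alpha=\delta/2,\qquad \mu=2/\delta .
\]
Let $B$ be a Brownian motion with local time $\kL$ at $0$, and let $X=|B|-\mu\kL$ be the perturbed reflecting Brownian motion. Write $L(t,x)$ for the bicontinuous local time of $X$, and set
\[
\tau_a^r=\inf\{t\ge0:L(t,r)>a\},\qquad \varrho_t=(L(t,X_t),X_t).
\]
By the Ray--Knight theorem of \cite[Theorem 5.1]{AHS1} (see also \cite{AHS2}), the formula $W(\phi)=\int_0^\infty\phi(\varrho_t)\,\mathrm{sgn}(B_t)\,\dd B_t$ defines a white noise, and
\[
\cR_{r,x}(a)=L(\tau_a^r,x)
\]
is the BESQ flow driven by $W$ with dimension $\delta$ below level $0$ and dimension $0$ above it.

\paragraph{Spindles and the marked stable process}
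A\"id\'ekon, Shi and Wang \cite{ASW} compare this \emph{red} flow $\cR$ with the \emph{blue} flow $\cB$, which is driven by the same noise and has dimension $0$ below level $0$ and $-\delta$ above it. For $a>0$, let
\begin{equation}\label{cell}
\cT_{(a,r)}=\{(b,x):x>r,\ \cR_{r,x}(a-)\le b<\cB_{r,x}(a)\}.
\end{equation}
We call this set a \emph{cell} if it is non-empty. A \emph{spindle} is a cell that is maximal for inclusion. The main result of \cite{ASW}, stated in full as Theorem~\ref{main} below, has two parts.
\begin{enumerate}
\item Listed in the order in which $\varrho$ discovers them, the widths of the spindles form a Poisson point process of $\besq^{-\delta}$ excursions.
\item A time change turns $X$ into a spectrally positive stable process of index $1+\alpha$. This process jumps once for each spindle, from its bottom level to its top level.
\end{enumerate}
Our purpose is to give a simpler proof of both.

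\paragraph{Strategy of the proof}
Run $X$ until it leaves $(-\eps,\eps)$. If it leaves at $-\eps$, remove the part of $\bH$ that $\varrho$ has visited. If it leaves at $\eps$, remove this part and also the region to the left of one further flow line. In both cases what remains is a copy of the model, shifted vertically by an amount $H$. The removed region contains at most one spindle of height greater than $2\eps$. That spindle has top level $H$, and above level $\eps$ its width is a $\besq^{-\delta}$ process by construction. Optional stopping for $|B|-\kL$ gives $\bE[H]=0$.

Iterating this step lists all tall spindles as an i.i.d.\ sequence. Since $\eps$ is arbitrary, this identifies the Poisson process. The levels of the spindles are read from a centred random walk, which differs from the compensated sum of their heights by $O(\eps^{(1-\alpha)/2})$ in $L^2$.

\paragraph{Relation to earlier work}
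Several ingredients are borrowed. Cutting a flow along one of its lines is the method of A\"id\'ekon, Wang and Yu \cite[Section 3]{AWY}; it extends the additivity of BESQ processes \cite{PY,PW}. The cut along a dual line, the auxiliary line $\cY$, and the fact that the model restarts to the right of $\cY$ all come from \cite[Sections 2.2 and 3.5]{ASW}. Lemma~\ref{cross} is a form of a result in \cite[Section 3.4]{ASW}. We prove what we need of these and use no result of \cite{ASW}. The passage from nested i.i.d.\ sequences to a Poisson process is due to Greenwood and Pitman \cite{GP}. Stable processes marked by BESQ excursions were introduced in \cite{FPRW}.

What is new is the two-sided stopping rule and the random walk it generates. In \cite{ASW}, the boundary of the discovered region is defined from the spindles, and the proof constructs a filtration in which a certain random set is regenerative. This calls for a study of the returns of $\varrho$ to a spindle, a measurability theorem for all discovered spindles, a time-changed exploration process, and a separate selection argument for the excursion law. None of these appears here. The boundary is defined by flow lines, and each step has to account for a single explicit spindle.

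\paragraph{Organization of the paper}
Section~\ref{s:flows} lists the known facts that we use and proves the cutting lemma. Section~\ref{s:step} constructs one step of the walk. Section~\ref{s:levy} iterates it and proves the theorem.

\section{BESQ flows}\label{s:flows}

\subsection{Known facts}

A \emph{flow} on an interval of levels is a family of non-decreasing right-continuous maps $\cS_{r,x}:\bR_+\to\bR_+$, $r\le x$, such that $\cS_{r,r}=\mathrm{id}$, $\cS_{r,y}=\cS_{x,y}\circ\cS_{r,x}$, and the \emph{lines} $x\mapsto\cS_{r,x}(a)$ are continuous. A flow is determined by its lines from rational points:
\begin{equation}\label{rational}
\cS_{r,x}(a)=\lim_{a'\downarrow a}\ \limsup_{q\downarrow r}\ \cS_{q,x}(a'),\qquad r<x,
\end{equation}
with $a',q$ rational. Indeed, if $a<a'<a''$ and $q$ is close to $r$, then $\cS_{r,q}(a)<a'<\cS_{r,q}(a'')$, and we may apply $\cS_{q,x}$.

For a continuous function $g\ge0$, put
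\[
(\cS-g)_{r,x}(a)=\big(\cS_{r,x}(a+g_r)-g_x\big)^+ .
\]
This is again a flow if $\cS_{r,x}(g_r)\ge g_x$ for all $r\le x$, or if $\cS_{r,x}(g_r)\le g_x$ for all $r\le x$. By composition, either condition can be checked separately on finitely many adjacent closed intervals.

Let $d$ be a deterministic step function. We write $d_1|_y\,d_2$ for the function equal to $d_1$ below $y$ and to $d_2$ above $y$. The first three facts below are from \cite{AHS2,AWY}; see \cite[Section 2.5]{AWY} for non-constant $d$. They hold almost surely, simultaneously for all starting points.

\begin{enumerate}[(F1)]
\item (\cite[Sections 2.3 and 2.5]{AWY}.) There is a unique flow, the $\besq(d)$ flow driven by $W$, whose line from each fixed point is the pathwise unique strong solution of \eqref{sde}, absorbed at $0$ on the levels where $d\le0$. This flow is non-decreasing in $d$. If $d\le0$, every line started at $0$ stays at $0$.

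\item (\cite[Corollary 2.11]{AWY}.) If $r<y$ and $b=\cS_{r,y}(a)>0$, then $\cS_{y,x}(b-)=\cS_{y,x}(b)$ for all $x\ge y$.

\item (\cite[Propositions 2.8 and 2.17]{AWY}.) The \emph{killed} flow is obtained by freezing each line at level $\inf\{x>r:\cS_{r,x}(a)=0\}$; this has no effect if $d\ge2$. A \emph{downward} flow driven by $W$ is a flow driven by $-W$ with the levels read in decreasing order. The \emph{dual}
\[
\cS^*_{x,r}(b)=\inf\{a\ge0:\cS_{r,x}(a)>b\},\qquad x\ge r,
\]
of the $\besq(d)$ flow is the killed downward $\besq(2-d)$ flow driven by $W$. The same holds with the two directions exchanged.

\item (\cite{PY,GY}.) The absorption time of a $\besq^{-\delta}$ process started at $b$ has the law of $b/(2\Lambda)$, where $\Lambda$ is gamma distributed with shape $1+\alpha$. Given that this time equals $y$, the process is a $\besq^{4+\delta}$ bridge from $b$ to $0$ of length $y$. The law of this bridge, extended by $0$, is weakly continuous in $(b,y)\in\bR_+\times(0,\infty)$.
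\end{enumerate}

We say that $\cS$ \emph{has dimension $d$ on $J$ with respect to $W$} if it agrees on the (possibly random) interval $J$ with the $\besq(d)$ flow driven by $W$.

\subsection{Cutting along a flow line}

Let $Z$ be the line of the $\besq(c)$ flow from a fixed point at level $u$. Let $v\ge u$ be a finite stopping time of $Z$ such that $Z_v=0$ and $Z$ is not absorbed before $v$. Set $Z=0$ outside $[u,v]$, and define the noise to the right of $Z$ by
\[
W^Z(\phi)=\int\phi(b-Z_x,x)\ind{b>Z_x}\,W(\dd b,\dd x).
\]

\begin{lemma}\label{cut}
\begin{enumerate}[(i)]
\item $W^Z$ is a white noise. It is independent of the family formed by $Z$ and by the lines of any BESQ flow driven by $W$, killed or not, that start at rational points strictly to the left of $Z$ and are stopped on reaching $Z$.
\item Let $\gamma\in\bR$; if $\gamma>0$, assume $c+\gamma\ge0$. If $\cS$ is the $\besq(c+\gamma)$ flow driven by $W$, then $\cS-Z$ has dimension $\gamma$ on $[u,v]$ with respect to $W^Z$.
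\item On $(-\infty,u]$ and on $[v,\infty)$, the noises $W$ and $W^Z$ drive the same BESQ flows, in both directions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take an independent white noise $V$ and let $W^-=\ind{b\le Z_x}W+\ind{b>Z_x}V$. As martingale measures in the level variable, $W^-$ and $W^Z$ are orthogonal and both have Lebesgue intensity. By L\'evy's characterization they are independent white noises. The equations of $Z$ and of the stopped lines involve $W$ only on $\{b\le Z_x\}$, so they also hold with $W^-$. By pathwise uniqueness, these processes are functions of $W^-$.

(ii) By (F1), on $[u,v]$ we have $\cS_{r,x}(Z_r)\ge Z_x$ if $\gamma\ge0$, and $\cS_{r,x}(Z_r)\le Z_x$ if $\gamma\le0$. Hence $\cS-Z$ is a flow on $[u,v]$. Fix $(a,r)$ and subtract the equation of $Z$ from that of $\cS_{r,\cdot}(a+Z_r)$. The difference solves \eqref{sde} with dimension $\gamma$ and noise $W^Z$, up to level $v$ or, if $\gamma\le0$, until it hits $0$. In the latter case the line of $\cS-Z$ stays at $0$. Pathwise uniqueness identifies the lines from rational points, and \eqref{rational} identifies all the others.

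(iii) The two noises agree below $u$. For each rational $q$ they also agree above $q$ on the event $\{v<q\}$. A flow on an interval is a function of the noise on that interval. We reach level $v$ by continuity and \eqref{rational}.
\end{proof}

By symmetry, the lemma also applies to downward lines and flows.

\section{Spindles and a renewal step}\label{s:step}

\subsection{The order of exploration}

For $p=(b,x)\in\bH$ write $\tau_p=\tau_b^x$. Then $\varrho_{\tau_p}=p$, so $p\mapsto\tau_p$ is injective and orders $\bH$. We call this the \emph{order of exploration}. By definition,
\begin{equation}\label{order}
\tau_b^x<t\iff b<L(t,x).
\end{equation}
We record three consequences.
\begin{enumerate}[(a)]
\item $\cR^*_{x,r}(b)=L(\tau_b^x,r)$. Thus $L(\tau_p,\cdot)$ is the red line from $p$ above $p$, and the dual red line from $p$ below $p$. The order of two points can be read from the red line of the lower one, or from the dual red line of the higher one.
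\item By the occupation times formula, the set $\{p:\tau_p<t\}$ has area $t$, and Lebesgue measure on it is the occupation measure of $\varrho$ on $[0,t]$.
\item The order on rational points determines $L(\tau_p,\cdot)$, and hence $\tau_p=\int L(\tau_p,x)\,\dd x$, for rational $p$. These times are dense, so the order determines $X$. In the same way, the order on the rational points with $\tau_p<T$ determines $X$ on $[0,T]$.
\end{enumerate}
In particular $X$, $\cR$, $\cB$ and the spindles are all functions of $W$, as observed for $X$ in \cite{AHS2}. We may therefore attach these objects to any white noise on $\bH$.

Let $I_t=\min_{[0,t]}X=-\mu\kL_t$. Above its infimum $X$ moves as a Brownian motion, whose local time is positive in the interior of its range. So, almost surely, for all $t<t'$,
\begin{equation}\label{positive}
L(t,x)<L(t',x)\quad\text{if $x>I_t$ lies strictly between $X_t$ and $X_{t'}$.}
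\end{equation}
For fixed $y$, the time $T_y:=\tau_0^y$ is almost surely the hitting time of $y$ by $X$. In particular, the origin is the first point of $\bH$.

\subsection{Crossing a cell}

Blue lines are explored from top to bottom, in the following sense.

\begin{lemma}\label{blue}
Almost surely, for every blue line $h=\cB_{r,\cdot}(a)$, every $t\ge0$ and every $y>r$: if $h(y)\le L(t,y)$, then $h(x)\le L(t,x)$ for all $x\ge y$.
\end{lemma}

\begin{proof}
If $h(y)=0$, then $h$ stays at $0$. Otherwise (F2), (F1) and \eqref{order} give
\[
h(x)=\cB_{y,x}(h(y)-)\le\cR_{y,x}(h(y)-)\le L(t,x).\qedhere
\]
\end{proof}

Let $\cT=\cT_{(a,r)}$ be a cell and let $\sigma=\lim_{a'\uparrow a}\tau_{a'}^r$, so that $X_\sigma=r$. The left and right boundaries of $\cT$ are
\[
g=\cR_{r,\cdot}(a-)=L(\sigma,\cdot),\qquad h=\cB_{r,\cdot}(a)\le L(\tau_a^r,\cdot).
\]
By Lemma~\ref{blue} with $t=\sigma$, the set $\{x>r:g(x)<h(x)\}$ is a bounded interval $(r,z)$. We call $r$ the \emph{bottom level} of $\cT$, $z$ its \emph{top level}, $\zeta_\cT=z-r$ its \emph{height}, and $f_\cT=(h-g)^+(r+\cdot)$ its \emph{width}. As in \cite{ASW}, let
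\[
s_\cT=\inf\{t:\varrho_t\in\mathrm{int}\,\cT\},\qquad t_\cT=\inf\{t>s_\cT:\varrho_t\notin\cT\},
\]
where the interior is relative to $\bH$. We say that $\cT$ is \emph{discovered} at time $s_\cT$, and we call $(f_\cT,\,t_\cT-s_\cT)$ its \emph{mark}.

\begin{lemma}\label{cross}
Almost surely, the following holds for every cell.
\begin{enumerate}[(i)]
\item $s_\cT=\sigma=\inf_{p\in\cT}\tau_p$, and $t_\cT$ is the first time after $\sigma$ at which $X=z$.
\item For $t\in(s_\cT,t_\cT)$, we have $\varrho_t\in\cT$ and $L(t,\cdot)<h$ on $(r,z)$.
\item A point $p\in\cT$ has $\tau_p<t_\cT$ if and only if its red line coincides with $g$ just below level $z$. These points form a set of area $t_\cT-s_\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t'$ be the first time after $\sigma$ at which $X=z$. Since $L(\tau_a^r,\cdot)\ge h>g$ on $(r,z)$, we have $t'\le\tau_a^r$. So $L(\cdot,r)=a$ on $[\sigma,t']$, and \eqref{positive} forces $X\ge r$ there. For $t\in(\sigma,t')$ we have $L(t,x)=g(x)<h(x)$ when $x$ is just below $z$. By Lemma~\ref{blue}, $L(t,\cdot)<h$ on all of $(r,z)$. Hence $\varrho_t\in\cT$ unless $X_t=r$.

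Suppose that $X_{t_0}=r$ for some $t_0\in(\sigma,t')$. By \eqref{positive} there are rationals $y>r$ and $b'<b$ with $\sigma<\tau_{b'}^y<t_0<\tau_b^y<t'$. The dual red lines from $(b',y)$ and $(b,y)$ then first meet at level $r$, where both equal $a>0$. Moreover $(b,y)\in\cT$, so $\cB_{r,y}(a-)\le g(y)\le b<\cB_{r,y}(a)$. This gives $\cB^*_{y,r}(b)=a=\cR^*_{y,r}(b)$. Now fix $(b',b,y)$ and apply Lemma~\ref{cut} downward along $\cR^*_{y,\cdot}(b)$. Until this line is absorbed, $\cB^*_{y,\cdot}(b)-\cR^*_{y,\cdot}(b)$ agrees with a $\besq^\delta$ process that is independent of the meeting level. Such a process is almost surely non-zero at that level. Hence no $t_0$ exists.

Thus $\varrho\in\cT$ on $(\sigma,t')$, while $\varrho_{t'}\notin\cT$. The set of times at which $\varrho\in\mathrm{int}\,\cT$ is open. By (b), it has measure zero in $[0,\sigma]$ and full measure in $(\sigma,t')$. So $s_\cT=\sigma$ and $t_\cT=t'$. Every $p\in\cT$ has $\tau_p\ge\sigma$ by \eqref{order}, and the times $\tau_p$, $p\in\bH$, are dense. This proves (i) and (ii).

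Let $p\in\cT$. If $\tau_p<t'$, then $L(\tau_p,\cdot)=g$ just below $z$. If $\tau_p\ge t'$, then $L(\tau_p,\cdot)>g$ on $(r,z)$ by \eqref{positive}. The area is given by (b) and (ii).
\end{proof}

\subsection{Restarting the flows}

We describe the renewal step for $\eps=1$. Let
\[
E=\{T_1<T_{-1}\},\qquad Y=L(T_1,\cdot),\qquad I=I_{T_1}.
\]
Then $Y$ is the dual red line from $(0,1)$. It is positive on $(I,1)$ and zero elsewhere, and $E=\{I>-1\}$. Let $W'=W^Y$ be the noise obtained by cutting downward along $Y$.

\begin{lemma}\label{dualcut}
The white noise $W'$ is independent of $(X_t,\,t\le T_1)$. With respect to $W'$, the dimensions of $\cR-Y$ and $\cB-Y$ are
\[
\begin{array}{c|ccc}
 &(-\infty,I]&[I,1]&[1,\infty)\\ \hline
\cR-Y&\delta&2&0\\
\cB-Y&0&2-\delta\ \text{\rm(killed)}&-\delta
\end{array}
\]
\end{lemma}

\begin{proof}
The points with $\tau_p<T_1$ are those strictly to the left of $Y$. Their dual red lines merge with $Y$ on reaching it. The independence therefore follows from Lemma~\ref{cut}(i), (a) and (c). The two outer columns follow from Lemma~\ref{cut}(iii).

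By (F3) and Lemma~\ref{cut}(ii), the downward flows $\cR^*-Y$ and $\cB^*-Y$ have dimensions $0$ and $\delta$ on $[I,1]$. (The killing in $\cR^*$ plays no role, since the lines concerned stay to the right of $Y>0$.) For $\cS\in\{\cR,\cB\}$ and $I\le r\le x\le1$, the maps $\cS_{r,x}$ and $\cS^*_{x,r}$ are right-continuous inverses of each other. Hence
\[
\inf\{b\ge0:\cS^*_{x,r}(b+Y_x)-Y_r>a\}=\big(\cS_{r,x}(a+Y_r)-Y_x\big)^+ .
\]
So $\cS-Y$ is the dual of $\cS^*-Y$ on $[I,1]$, and (F3) gives the middle column.
\end{proof}

Let $\cY$ be the line from $(0,I)$ of the \emph{non-killed} $\besq(2-\delta\,|_1-\delta)$ flow driven by $W'$, extended by $0$ below $I$. Let $H'$ be its first zero above level $1$. Define the \emph{frontier} $G$ and the \emph{new level} $H$ by
\[
(G,H)=\begin{cases}(Y+\cY,\ H')&\text{on }E,\\ (L(T_{-1},\cdot),\ -1)&\text{on }E^c.\end{cases}
\]
Let $\rG$ be the $\sigma$-field generated by $(X_t,\,t\le T_1)$, by $\cY$, and by the lines of $\cR-Y$ that start at rational points strictly to the left of $\cY$ and are stopped on reaching $\cY$.

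\begin{proposition}\label{restart}
Almost surely,
\begin{equation}\label{frontier}
\cB_{r,x}(G_r)\le G_x\le\cR_{r,x}(G_r)\qquad\text{for all }r\le x.
\end{equation}
There is a white noise $\widehat W$ whose red and blue flows are $(\cR-G)_{r+H,x+H}$ and $(\cB-G)_{r+H,x+H}$. It is independent of every random variable that is $\rG$-measurable on $E$ and constant on $E^c$.
\end{proposition}

\begin{proof}
Note first that $\cR_{r,x}(L(t,r))\ge L(t,x)$ for every $t$, by \eqref{order}.

\emph{On $E^c$.} Cut along $Z=L(T_{-1},\cdot)$, the red line from $(0,-1)$, with $v$ its first zero above level $0$. By Lemma~\ref{cut}, with respect to $W^Z$ the pair $(\cR-Z,\cB-Z)$ has dimensions $(\delta,0)$ on $(-\infty,-1]$ and $(0,-\delta)$ on $[-1,v]$ and on $[v,\infty)$. The noise $W^Z$ is independent of $E^c=\{Z_1=0\}$.

\emph{On $E$.} Condition on $(X_t,\,t\le T_1)$ and cut $W'$ along $\cY$, with $[u,v]=[I,H']$. The resulting white noise $W''$ is independent of $\rG$. By the first sentence of the proof, $\cR-Y$ is a flow. So on $[I,\infty)$ it is the $\besq(2\,|_1\,0)$ flow driven by $W'$, and (F1) gives the second inequality of \eqref{frontier}. Apply Lemma~\ref{cut}(ii) with $\gamma=\delta$ and $\gamma=0$, together with Lemma~\ref{cut}(iii). With respect to $W''$, the pair $(\cR-G,\cB-G)$ has dimensions $(\delta,0)$ on each of $(-\infty,I]$, $[I,1]$ and $[1,H']$, and $(0,-\delta)$ on $[H',\infty)$. The killing in $\cB-Y$ plays no role: a line that hits $0$ has already met $\cY$, and after that its difference with $\cY$ has positive part zero whether it is killed or not.

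In both cases $\cB-G$ has non-positive dimension on each piece, which gives the first inequality of \eqref{frontier}. Hence $\cR-G$ and $\cB-G$ are flows on $\bR$, with dimensions $\delta\,|_H\,0$ and $0\,|_H-\delta$. Let $\widehat W$ be $W^Z$ on $E^c$ and $W''$ on $E$, with all levels lowered by $H$. It is a white noise conditionally on $E^c$. Since $E$ and $H'$ are $\rG$-measurable, it is also a white noise conditionally on $\rG$ on the event $E$.
\end{proof}

\subsection{The removed spindles}

The shear $\Phi(b,x)=(b+G_{x+H},\,x+H)$ maps $\bH$ onto $D=\{(b,x):b\ge G_x\}$. On $E$, let
\[
r_*=\sup\{x<1:\cY_x=0\},\qquad a_*=Y_{r_*},\qquad \cT_*=\cT_{(a_*,r_*)}.
\]
Since $0<2-\delta<2$, we have $I<r_*<1$ almost surely, and so $a_*>0$.

\begin{proposition}\label{removed}
\begin{enumerate}[(i)]
\item Every spindle lies in $D$ or in $\bH\setminus D$. The map $\Phi$ sends the spindles of $\widehat W$ onto the spindles in $D$. It preserves marks and the order of exploration.
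\item On $E^c$, all spindles outside $D$ lie between levels $-1$ and $1$. On $E$ the same holds with exactly one exception, namely $\cT_*$. This spindle contains $(0,1)$, has top level $H$, and has width $\cY_x$ at each level $x\ge1$.
\item Let $m_*$ be the mark of $\cT_*$ on $E$ and a cemetery point on $E^c$. Then $(H,m_*)$ is independent of $\widehat W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use \eqref{frontier}. If $a\le G_r$, the right boundary of $\cT_{(a,r)}$ is at most $G$, so this set misses $D$. If $a>G_r$, its left boundary is at least $G$, and it is the image under $\Phi$ of the set \eqref{cell} built from $\widehat W$ at $(a-G_r,r-H)$. So maximality can be tested separately on each side of $G$. The shear preserves widths and areas, and it maps red lines to red lines. It therefore preserves the order by (a), and marks by Lemma~\ref{cross}(iii).

(ii) On $E^c$, the function $G$ vanishes outside $(-1,1)$, and the claim follows. On $E$ it vanishes below $I>-1$, so only cells reaching above level $1$ matter.

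As $\cY$ has no zero on $(r_*,H)$, Lemma~\ref{dualcut} shows that the right boundary of $\cT_*$ is $G$. Its left boundary is $L(\sigma_*,\cdot)$, where $\sigma_*=\lim_{a\uparrow a_*}\tau_a^{r_*}<T_1$. This is at most $Y$, and so vanishes from level $1$ on. Thus $\cT_*$ is a cell with the stated properties.

Let $\cT_{(a,r)}$ be any cell outside $D$ that contains a point at a level $x>1$, and let $h\le G$ be its right boundary. Since $h(x)>0=Y_x$, Lemma~\ref{blue} with $t=T_1$ gives $h>Y$ on $(r,x]$. Hence $a\ge Y_r$ and $\cY>0$ on $(r,x]$, so that $r\ge r_*$. If $r=r_*$, then $a=a_*$. If $r>r_*$, then $L(\sigma_*,r)<a$: for $r<1$ we have $L(\sigma_*,r)<Y_r$ by \eqref{positive}, and for $r\ge1$ we have $L(\sigma_*,r)=0$. So the left boundary of the cell is at least $L(\sigma_*,\cdot)$. In both cases $\cT_{(a,r)}\subseteq\cT_*$. It follows that $\cT_*$ is a spindle, and the only one outside $D$ that reaches above level $1$.

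(iii) By Proposition~\ref{restart}, it suffices to show that $m_*$ is $\rG$-measurable on $E$. This is clear for the width $G-L(\sigma_*,\cdot)$ and for $s_{\cT_*}=\sigma_*$. For $t_{\cT_*}>T_1$, consider $p=(Y_y+b,y)$ with $b\ge0$ and $y$ rational. By Lemma~\ref{cross}, $\tau_p<t_{\cT_*}$ if and only if $r_*<y<H$ and the line of $\cR-Y$ from $(b,y)$ stays strictly to the left of $\cY$ on $[y,H)$ and vanishes just below $H$. These events belong to $\rG$. By \eqref{order} they determine $L(t_{\cT_*},\cdot)-Y$, whose integral is $t_{\cT_*}-T_1$.
\end{proof}

Write $f_*$ and $\zeta_*=H-r_*$ for the width and height of $\cT_*$, with $\zeta_*=0$ on $E^c$. Then $|H-\zeta_*|\le1$.

\begin{lemma}\label{law}
\begin{enumerate}[(i)]
\item $\bE[H]=0$.
\item $\bP(\zeta_*>y)\sim c_0\,y^{-1-\alpha}$ as $y\to\infty$, for some $c_0\in(0,\infty)$.
\item For $u\ge2$, given $\zeta_*>u$ and $f_*(u)$, the process $f_*(u+\cdot)$ is a $\besq^{-\delta}$ process.
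\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $(X_t,\,t\le T_1)$ and work on $E$. Then $\cY_1$ is the value at time $1-I\le2$ of a $\besq^{2-\delta}$ process started at $0$. By (F4), $H=1+\cY_1/(2\Lambda)$ with $\Lambda$ independent of $\cY_1$.

(i) Since $\bE[1/(2\Lambda)]=1/\delta$, the conditional mean of $H$ on $E$ is $1+(\mu-1)(1-I)$. Let $T=T_1\wedge T_{-1}$. We have $(X_T,|B_T|)=(1,1-I)$ on $E$ and $(X_T,|B_T|)=(-1,0)$ on $E^c$. The martingale $|B|-\kL$ is bounded up to time $T$, so
\[
\bE[H]=\bE\big[X_T+(\mu-1)|B_T|\big]=\mu\,\bE\big[|B_T|-\kL_T\big]=0 .
\]

(ii) We have $\bP(\Lambda<s)\le s^{1+\alpha}/\Gamma(2+\alpha)$, with asymptotic equality as $s\to0$. The variable $\cY_1\mathbf 1_E$ has moments of all orders. Dominated convergence gives the tail of $H$, and hence that of $\zeta_*$.

(iii) The level $r_*+u$ is at least $1$ and is a stopping time for $\cY$. Moreover $f_*(u+\cdot)=\cY_{r_*+u+\cdot}$. Apply the strong Markov property.
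\end{proof}

\section{The marked L\'evy process}\label{s:levy}

\subsection{An embedded random walk}

The model is invariant in law when $\bH$ is dilated by $\eps$ and time by $\eps^2$. So the step of Section~\ref{s:step} can be performed at any scale $\eps>0$, with $\pm\eps$ in place of $\pm1$. Apply it to $W$, then to $\widehat W$, and so on. Let $(\Delta_n,m_n,\zeta_n)$ be the value of $(H,m_*,\zeta_*)$ at the $n$-th step, and put $H_n=\Delta_1+\dots+\Delta_n$. By Proposition~\ref{removed}(iii) these triples are i.i.d. Also $(\Delta_1,\zeta_1)$ has the law of $(\eps H,\eps\zeta_*)$.

\begin{proposition}\label{walk}
Let $y\ge2\eps$. Almost surely, the spindles of height greater than $y$ correspond bijectively to the steps $n$ with $\zeta_n>y$, in such a way that earlier steps give spindles discovered earlier. The spindle of step $n$ has mark $m_n$ and top level $H_n$.

Almost surely, distinct spindles are disjoint, and of two spindles that meet the same level, the one discovered first is on the left.
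\end{proposition}

\begin{proof}
Let $\Phi_n$ be the composition of the first $n$ shears, let $D_n=\Phi_n(\bH)$, and let $\theta_n=\tau_{\Phi_n(0,0)}$. Since $\Phi_n$ preserves the order, $\theta_n=\min_{p\in D_n}\tau_p$. This sequence is non-decreasing, and $X_{\theta_n}=H_n$. The walk $(H_n)$ is unbounded, so $\theta_n\to\infty$ and $\bigcap_nD_n=\emptyset$.

By Proposition~\ref{removed}, each spindle therefore lies in some $D_{n-1}\setminus D_n$. If its height exceeds $2\eps$, it is the exceptional spindle $\cT$ of step $n$. In the coordinates of that step, $\cT$ contains $(0,\eps)$, which is explored before $(0,\Delta_n)$. Hence $\theta_{n-1}\le s_\cT<\theta_n$ by Lemma~\ref{cross}(i). This proves the first part.

For the second, take $\eps=1/k$ smaller than half the heights of both spindles. They then belong to different steps, and the boundary of some $D_n$ separates them.
\end{proof}

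\subsection{The Poisson process and the time change}

Let $\nu$ be the $\besq^{-\delta}$ excursion measure of Pitman and Yor \cite{PY}, normalized as in \cite{ASW}. Under $\nu$, the lifetime $\zeta$ satisfies
\[
\nu(\zeta>y)=\frac{\alpha}{2^{\alpha}\,\Gamma(1-\alpha)\Gamma(1+\alpha)}\;y^{-1-\alpha},
\]
and given $\zeta=y$ the path is a $\besq^{4+\delta}$ bridge from $0$ to $0$ of length $y$. From now on $\cT$ ranges over spindles. Following \cite{ASW}, set
\[
A_t=\mathrm{Leb}\Big([0,t]\cap\bigcup_\cT(s_\cT,t_\cT)\Big),\qquad \kappa_u=\inf\{t:A_t>u\},\qquad \cA=\overline{\{u:\kappa_{u-}\ne\kappa_u\}} .
\]

\begin{theorem}[{\cite[Theorems 4.11 and 4.12]{ASW}}]\label{main}
Almost surely, the limit
\begin{equation}\label{clock}
\ell(\cT)=\lim_{k\to\infty}\frac{\#\{\cT':s_{\cT'}\le s_\cT,\ \zeta_{\cT'}>1/k\}}{\nu(\zeta>1/k)}
\end{equation}
exists for every spindle and is strictly increasing in $s_\cT$. Let $\eta_\ell=\sum_{\ell(\cT)\le\ell}(t_\cT-s_\cT)$.
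\begin{enumerate}[(i)]
\item The points $(\ell(\cT),f_\cT)$ form a Poisson point process with intensity $\mathrm{Leb}\otimes\nu$.
\item The process $\eta$ is a strictly increasing subordinator with closed range $\cA$. Its jump at time $\ell(\cT)$ goes from $A_{s_\cT}$ to $A_{t_\cT}$.
\item The process $\xi=X\circ\kappa\circ\eta$ is a spectrally positive $(1+\alpha)$-stable L\'evy process started at $0$. It has L\'evy measure $\nu(\zeta\in\dd y)$ and Laplace exponent $2^{-\alpha}q^{1+\alpha}/\Gamma(1+\alpha)$. Its jump times are the $\ell(\cT)$, and at time $\ell(\cT)$ it jumps from the bottom level of $\cT$ to its top level.
\end{enumerate}
\end{theorem}

A subordinator is determined by its range up to a linear change of time \cite[Section 2.1]{Ber}, so $\eta$ is the subordinator of \cite{ASW}. By (i) and (iii), given $\xi$, the widths are independent $\besq^{-\delta}$ excursions whose lifetimes are the jumps of $\xi$. By Proposition~\ref{walk}, the order of the jumps is the left-to-right order of the spindles at each level.

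\begin{proof}
\emph{Step 1: the law of the marks.} By Proposition~\ref{walk}, the marks of the successive spindles of height greater than $y$ are i.i.d. Their law is $Q_y=\bP(m_1\in\cdot\mid\zeta_1>y)$, whichever scale $\eps\le y/2$ is used. For $y'>y$ we get $Q_{y'}=Q_y(\,\cdot\mid\zeta>y')$ and, by Lemma~\ref{law}(ii),
\[
Q_y(\zeta>y')=\lim_{\eps\to0}\frac{\bP(\zeta_*>y'/\eps)}{\bP(\zeta_*>y/\eps)}=(y/y')^{1+\alpha}.
\]
Hence there is a measure $\Pi$ on marks whose restriction to $\{\zeta>y\}$ is $\nu(\zeta>y)\,Q_y$ for every $y>0$.

Let $0<u<y$ and take $\eps=u/2$. By Lemma~\ref{law}(iii) and (F4), under $Q_y$ and given $(f(u),\zeta)$, the path $f(u+\cdot)$ is a $\besq^{4+\delta}$ bridge from $f(u)$ to $0$ of length $\zeta-u$. Let $u\to0$. Since $f$ is continuous and $f(0)=0$, the continuity in (F4) shows that, given $\zeta$, the path $f$ is a bridge from $0$ to $0$. So the width has law $\nu$ under $\Pi$.

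\medskip\noindent
\emph{Step 2: the clock.} For each $k\ge1$, list the marks of the spindles of height greater than $1/k$ in order of discovery. Each list is i.i.d., and it is extracted from the next one by keeping the marks with $\zeta>1/k$. These two properties determine the joint law of the lists. They are shared by the lists obtained from a Poisson point process with intensity $\mathrm{Leb}\otimes\Pi$. For that process, the law of large numbers shows that \eqref{clock} recovers the time of every atom from the lists. Therefore the limits \eqref{clock} exist, they increase strictly with $s_\cT$, and the points $(\ell(\cT),f_\cT,t_\cT-s_\cT)$ form a Poisson point process with intensity $\mathrm{Leb}\otimes\Pi$. This proves (i).

\medskip\noindent
\emph{Step 3: the levels.} Let $\xi'$ be the compensated sum of the heights $\zeta_\cT$, indexed by the times $\ell(\cT)$. By the L\'evy--It\^o construction, $\xi'$ is a centred L\'evy process with Laplace exponent
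\[
\int(e^{-q\zeta}-1+q\zeta)\,\dd\nu=\frac{q^{1+\alpha}}{2^\alpha\,\Gamma(1+\alpha)}.
\]
The mean of $\zeta$ under $Q_y$ is $Ky$, where $K=1+1/\alpha$. Put
\[
\xi^y_\ell=\sum_{\ell(\cT)\le\ell}(\zeta_\cT-Ky)\ind{\zeta_\cT>y}.
\]
This differs from the compensated sum of the heights greater than $y$ by $Ky$ times a compensated Poisson process of rate $\nu(\zeta>y)$. The difference is a martingale with variance $O(\ell y^{1-\alpha})$. So $\xi^y\to\xi'$ as $y\to0$, locally uniformly in probability.

Fix $y_0>0$ and $i\ge1$. Let $\cT$ be the $i$-th spindle of height greater than $y_0$, and let $z$ be its top level. Run the walk at a scale $\eps\le y_0/2$, and let $N$ be the step that corresponds to $\cT$. It is a stopping time, with $\bE[N]=i/\bP(\zeta_1>y_0)=O(\eps^{-1-\alpha})$. By Proposition~\ref{walk},
\[
z-\xi^{2\eps}_{\ell(\cT)}=\sum_{n=1}^NU_n,\qquad U_n=\Delta_n-(\zeta_n-2K\eps)\ind{\zeta_n>2\eps}.
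\]
The $U_n$ are i.i.d., and they are centred by Lemma~\ref{law}(i). Since $|\Delta_n-\zeta_n|\le\eps$, they are bounded by $(1+2K)\eps$. Wald's second identity gives
\[
\bE\Big[\big(z-\xi^{2\eps}_{\ell(\cT)}\big)^2\Big]=\bE[N]\,\bE[U_1^2]=O(\eps^{1-\alpha})\longrightarrow0 .
\]
So, almost surely, every spindle has top level $\xi'_{\ell(\cT)}$, and therefore bottom level $\xi'_{\ell(\cT)-}$.

\medskip\noindent
\emph{Step 4: the time change.} The intervals $(s_\cT,t_\cT)$ are disjoint, by Lemma~\ref{cross}(ii) and the disjointness of spindles. Hence
\[
A_{s_\cT}=\eta_{\ell(\cT)-},\qquad A_{t_\cT}=\eta_{\ell(\cT)}.
\]
In particular $\eta$ is finite, and by Step 2 it is a strictly increasing subordinator. Since $A$ increases immediately after each $s_\cT$,
\[
\kappa(\eta_\ell)=\inf\{s_\cT:\ell(\cT)>\ell\}.
\]
Now $X_{s_\cT}=\xi'_{\ell(\cT)-}$ by Lemma~\ref{cross}(i) and Step 3, and the times $\ell(\cT)$ are dense. Letting $\ell(\cT)$ decrease to $\ell$ gives $\xi_\ell=\xi'_\ell$ for all $\ell$. This proves (iii).

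\medskip\noindent
\emph{Step 5: the range of $\eta$.} The jump times of $\kappa$ are the values that $A$ takes on its intervals of constancy. None of them lies in an interval $(A_{s_\cT},A_{t_\cT})$, so $\cA$ is contained in the closed range of $\eta$. For the converse, it suffices to find a jump time of $\kappa$ in $[\eta_{\ell_1},\eta_{\ell_2}]$ whenever $\ell_1<\ell_2$.

The process $\xi$ is monotone on no interval, is right-continuous and has dense jump times. So there are a spindle $\cT=\cT_{(a,r)}$ and a time $\ell'$ with $\ell_1<\ell(\cT)<\ell'<\ell_2$ and $\xi_{\ell'}<r$. Put $t'=\kappa(\eta_{\ell'})$. Between $t_\cT$ and $t'$, the path $X$ crosses level $r$, and $r>I_{t_\cT}$ because $L(t_\cT,r)=a>0$. So $\tau_a^r\le t'$ by \eqref{positive}.

Since $X>r$ on $(s_\cT,t_\cT]$, for $x$ just above $r$ we have $L(t_\cT,x)=L(t,x)$ for some $t\in(s_\cT,t_\cT)$. By Lemma~\ref{cross}(ii), the open set
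\[
O=\{(b,x):x>r,\ L(t_\cT,x)<b<\cB_{r,x}(a)\}\subset\cT
\]
is therefore non-empty. Take $p\in O$. Then $t_\cT\le\tau_p\le\tau_a^r\le t'$, and $\varrho$ stays in $O$ on a neighbourhood of $\tau_p$. This neighbourhood misses $(s_\cT,t_\cT)$ by the definition of $O$. It misses the intervals of the other spindles because spindles are disjoint. So $A$ is constant on it, with a value in $[\eta_{\ell(\cT)},\eta_{\ell'}]$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS1} E. A\"id\'ekon, Y. Hu and Z. Shi. An infinite-dimensional representation of the Ray--Knight theorems. \emph{Sci. China Math.} 67, 2024. arXiv:2012.01761.

\bibitem{AHS2} E. A\"id\'ekon, Y. Hu and Z. Shi. The stochastic Jacobi flow. arXiv:2306.12716.

\bibitem{ASW} E. A\"id\'ekon, Q. Shi and C. Wang. Marked stable L\'evy processes in Brownian local time. arXiv:2512.05466.

\bibitem{AWY} E. A\"id\'ekon, C. Wang and Y. Yu. Meeting of squared Bessel flow lines and application to the skew Brownian motion. arXiv:2411.04773.

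\bibitem{Ber} J. Bertoin. Subordinators: examples and applications. In \emph{Lecture Notes in Math.} 1717, pages 1--91. Springer, 1999.

\bibitem{FPRW} N. Forman, S. Pal, D. Rizzolo and M. Winkel. Diffusions on a space of interval partitions: construction from marked L\'evy processes. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{GY} A. G\"oing-Jaeschke and M. Yor. A survey and some generalizations of Bessel processes. \emph{Bernoulli} 9:313--349, 2003.

\bibitem{GP} P. Greenwood and J. Pitman. Construction of local time and Poisson point processes from nested arrays. \emph{J. London Math. Soc. (2)} 22:182--192, 1980.

\bibitem{PW} J. Pitman and M. Winkel. Squared Bessel processes of positive and negative dimension embedded in Brownian local times. \emph{Electron. Commun. Probab.} 23, 2018.

\bibitem{PY} J. Pitman and M. Yor. A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59:425--457, 1982.

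\end{thebibliography}

\end{document}
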